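\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Tongues and Stochastic Parameters\\ in Families of Circle Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We describe almost every map on the critical circle $|a|=2$ of the Blaschke family $B_a(z)=z^3\frac{z-a}{1-\bar a z}$, and on the critical line of the double standard family. Either the parameter lies in a tongue, or the map satisfies the Collet--Eckmann condition and its critical orbit is at most polynomially recurrent. We prove this dichotomy for every family $F+t$ of circle coverings with negative Schwarzian derivative and one critical point, of any real order. We then show that, as the critical line is approached, the uniformly expanding parameters converge in measure to the Collet--Eckmann ones.
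\end{abstract}

\textit{Keywords: circle maps, Blaschke products, tongues, Collet--Eckmann condition.}

\section{Introduction}

Consider a smooth map of the circle with negative Schwarzian derivative and a single critical point. The map is \emph{regular} if the critical orbit converges to a hyperbolic attracting cycle. It satisfies the \emph{Collet--Eckmann condition} if the derivative grows exponentially along the orbit of the critical value. It then has an absolutely continuous invariant probability measure (see \cite{BLvS}), and is called \emph{stochastic}. The conjectures of Palis \cite{Pa} predict that these two behaviours account for almost every parameter of a reasonable family.

We study this question for coverings of degree at least two. The main examples are the restrictions to the unit circle of the Blaschke products
\[
B_a(z)=z^3\frac{z-a}{1-\bar a z},\qquad |a|\ge 2,
\]
and the double standard maps
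\[
x\mapsto 2x+\alpha+\frac{\beta}{\pi}\sin(2\pi x) \pmod 1,\qquad 0\le\beta\le1 .
\]
They are local diffeomorphisms for $|a|>2$ and $\beta<1$, and they have one cubic critical point for $|a|=2$ and $\beta=1$. The parameters with an attracting cycle on the circle form the \emph{tongues}. These were studied by Misiurewicz and Rodrigues \cite{MR}, Dezotti \cite{De}, and Banerjee, Buff, Canela and Epstein \cite{BBCE} for the double standard family, and by Canela, Fagella and Garijo \cite{CFG} for $B_a$. The shape of each tongue is well understood, and the tongues are dense on the critical line (see \cite{LvS,RvS}).

Much less is known about the parameters outside the tongues. For critical circle homeomorphisms they have measure zero, by a theorem of \'Swi\k{a}tek \cite{Sw}. In degree two this fails. Benedicks, Misiurewicz and Rodrigues \cite{BMR} found a set of positive measure of stochastic double standard maps with $\beta=1$, and showed that the expanding parameters with $\beta<1$ accumulate on many points of this set. Their construction does not describe the remaining parameters.

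For unimodal maps the dichotomy is known in analytic families. It is due to Lyubich \cite{Ly} and Avila and Moreira \cite{AM} in the quadratic family; see \cite{BSS,ALS,Cl} for critical points of higher even order. Those proofs use holomorphic extensions. We give a real proof for coverings, valid for every real critical order.

\begin{defi}
A \emph{critical covering} of degree $m\ge2$ and order $\ell>1$ is an increasing homeomorphism $F$ of $\R$ with $F(x+1)=F(x)+m$ such that:
\begin{enumerate}[(i)]
\item on $\R\setminus\Z$ the map $F$ is $C^3$, $DF>0$, and the Schwarzian derivative $SF$ is negative;
\item near $0$ we have $F=F(0)+\phi\,|\phi|^{\ell-1}$, where $\phi$ is a $C^3$ diffeomorphism fixing $0$.
\end{enumerate}
We put $F_t=F+t$, and we denote by $f_t$ the induced circle map and by $\|x\|$ the distance from $x$ to $\Z$.
\end{defi}

\begin{thmA}
Let $F$ be a critical covering. For Lebesgue almost every $t$ one of the following holds.
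\begin{enumerate}[(a)]
\item The map $f_t$ is regular.
\item All cycles of $f_t$ are repelling,
\[
\liminf_{n\to\infty}\frac1n\log DF_t^n(F_t(0))>0,
\]
and for every $\nu>1$ we have $\|F_t^n(0)\|\ge n^{-\nu}$ for all large $n$.
\end{enumerate}
\end{thmA}

No genericity or transversality assumption is made on $F$. Our second result describes what becomes of the parameters in (b) when the critical point is removed. Suppose that $\ell=3$. An \emph{unfolding} of $F$ is a family $F^{[\varepsilon]}$, $0\le\varepsilon\le\varepsilon_0$, of lifts of degree $m$ circle maps, of class $C^3$ in $(\varepsilon,x)$, with $F^{[0]}=F$ and $DF^{[\varepsilon]}\ge c\varepsilon$ for some $c>0$.

\begin{thmB}
Let $F^{[\varepsilon]}$ be an unfolding of a critical covering of order $3$. Let $X_\varepsilon$ be the set of $t\in[0,1]$ such that $F^{[\varepsilon]}+t$ is uniformly expanding, and let $X_0$ be the set of $t\in[0,1]$ satisfying (b) of Theorem~A. Then $\Leb(X_\varepsilon\,\triangle\,X_0)\to0$ as $\varepsilon\to0^+$.
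\end{thmB}

For the two model families these results read as follows.

\begin{thmC}
For $r\ge2$ let $\mathcal T_r$ be the set of $\alpha\in[0,1]$ such that $re^{2\pi i\alpha}$ belongs to a tongue of the Blaschke family.
\begin{enumerate}[(a)]
\item For almost every $\alpha\notin\mathcal T_2$, the restriction of $B_{2e^{2\pi i\alpha}}$ to the unit circle satisfies the Collet--Eckmann condition.
\item $\Leb(\mathcal T_r\,\triangle\,\mathcal T_2)\to0$ as $r\to2^+$.
\end{enumerate}
The same statements hold for the double standard family, with $\beta=1$ and $\beta\to1^-$.
\end{thmC}

The starting point is that the orbits of $F_s$ are pseudo-orbits of $F_t$ whose errors all have the same sign. This gives bounded distortion in the parameter without any assumption on the growth of derivatives (Lemma~\ref{phasepar}). Monotonicity in the parameter was used for a similar purpose in degree one by Graczyk and \'Swi\k{a}tek \cite{GSw}.

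Several other ingredients come from interval dynamics. Discarding parameters with poor geometry by a density argument follows the strategy of Bruin, Shen and van Strien \cite{BSS}. Backward contraction was introduced by Rivera-Letelier \cite{RL}, and its relation with large derivatives is studied in \cite{BRSS,Sh}. Binding periods and the counting of deep returns go back to Benedicks and Carleson \cite{BC} and Tsujii \cite{Ts}; see also Gao and Shen \cite{GS}. Apart from textbook results, our proofs use only the real bounds of van Strien and Vargas (Theorem~\ref{realbounds}).

Section~\ref{prelim} collects the preliminaries. In Section~\ref{param} we compare the dynamical line with the parameter line and discard two sets of measure zero. In Section~\ref{backward} we show that the remaining maps are backward contracting. Theorem~A is proved in Section~\ref{growth}, and Theorems~B and~C in Section~\ref{leaving}.

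\section{Preliminaries on critical coverings}\label{prelim}

We write $B(x,r)=(x-r,x+r)$ and take logarithms in base $2$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to positive constant factors. A critical covering satisfies
\[
DF(x)\asymp\|x\|^{\ell-1},\qquad \sup_{\R\setminus\Z} SF<0 ,
\]
the second because $SF\to-\infty$ at the integers. Since $F_t$ is a homeomorphism, $F_t^{-n}$ is defined on all of $\R$. The critical values of $F_t^n$ are the points of $F_t^j(\Z)$, $1\le j\le n$.

\subsection{Distortion and topological dynamics}

We use the Koebe principle in the following form.

\begin{lemma}\label{koebe}
Let $T$ be an open interval without critical values of $F_t^n$, and let $\Delta(z)=DF_t^n(F_t^{-n}z)$.
\begin{enumerate}[(a)]
\item $|D\Delta(z)|/\Delta(z)\le 2/\dist(z,\partial T)$ on $T$. In particular, if $B(z,r)\subset T$ then $F_t^{-n}(B(z,r/2))$ contains $B(F_t^{-n}z,\,cr/\Delta(z))$, where $c>0$ is absolute.
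\item If $T=B(z,r)$ and $z'\in\partial T$, then $\Delta\ge\Delta(z')/4$ between $z'$ and $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi=\sqrt\Delta=(DF_t^{-n})^{-1/2}$ satisfies
\begin{equation}\label{ode}
\psi''=-\tfrac12\,S(F_t^{-n})\,\psi\le 0 .
\end{equation}
A positive concave function satisfies $|\psi'|/\psi\le1/\dist(\cdot,\partial T)$, which gives (a). In case (b), concavity gives $\psi(z)\ge\psi(z')/2$, and then the same bound between the two points.
\end{proof}

Let $E$ be the set of $t$ such that all cycles of $f_t$ are repelling.

\begin{lemma}\label{topol}
For almost every $t\notin E$ the map $f_t$ is regular. If $t\in E$, then for every $\delta>0$ there are $\delta'>0$ and $N$ such that, for every interval $J$:
\begin{enumerate}[(a)]
\item if $|J|\ge\delta$, then $|F_t^n(J)|\ge\delta'$ for all $n\ge0$;
\item if $|J|\le m$, then $|F_t^{-n}(J)|\le\delta$ for all $n\ge N$.
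\end{enumerate}
\end{lemma}

\begin{proof}
Since $\partial_tF_t^n\ge1$, the equation $F_t^n(x)=x+k$ defines a $C^1$ function $t=\tau(x)$. The parameters with a cycle of multiplier $1$ are the critical values of these countably many functions, so they have measure zero. Any other $t\notin E$ has an attracting cycle, which attracts the critical point by Singer's theorem \cite[Chapter~II]{dMvS}.

The nondecreasing map $\lim m^{-n}F_t^n$ semiconjugates $F_t$ to $x\mapsto mx$. A nontrivial fibre is either wandering or eventually periodic. There are no wandering intervals \cite[Chapter~IV]{dMvS}, and a periodic fibre contains a non-repelling periodic point. So for $t\in E$ the semiconjugacy is a homeomorphism. It and its inverse are uniformly continuous, which gives (a) and (b).
\end{proof}

An open interval $I$ of the circle is \emph{nice} if the forward orbit of $\partial I$ never enters $I$.

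\begin{thm}[van Strien and Vargas {\cite[Theorem~A]{vSV}}]\label{realbounds}
Let $t\in E$ and suppose that the critical point is recurrent. There are $\mu>0$ and arbitrarily short nice intervals $I\ni0$ with the following property. If $W$ is the component containing $0$ of the domain of the first return map to $I$, then both components of $I\setminus W$ have length at least $\mu|W|$.
\end{thm}

In \cite{vSV}, where inflection points are allowed, the bound is given for the levels of the principal nest that follow a non-central return. By Lemma~\ref{topol} the nest shrinks to $0$. It has infinitely many such levels, since $0$ is not periodic. The first real bounds for critical coverings are due to Levin \cite{Le}.

\subsection{The critical orbit}

For $n\ge1$ let
\[
x_n=x_n(t)=F_t^n(0),\qquad d_n=\|x_n\|,\qquad D_n=DF_t^{n-1}(x_1).
\]
If $t\in E$ then $d_n$ and $D_n$ are positive, and the speed of $x_n$ is
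\[
\sigma_n=x_n'(t)=\sum_{j=1}^nDF_t^{n-j}(x_j)=\sum_{j=1}^n\frac{D_n}{D_j}\ \ge\ \max(1,D_n).
\]
Let $r_1=1$ and, for $n\ge2$, let $r_n$ be the distance from $x_n$ to the set of critical values of $F_t^{n-1}$. Then $0<r_n\le m$.

For $n\ge2$ fix a nearest critical value $F_t^j(k)$, with $k\in\Z$ and $1\le j<n$, and put $q=n-j$. We write $j(n)$ and $q(n)$ when necessary. Thus $F_t^j$ maps the interval between $k$ and $x_q$, whose length is at least $d_q$, onto an interval of length $r_n$ with endpoint $x_n$.

\begin{lemma}\label{split}
Let $t\in E$. For $n\ge2$,
\[
d_j\le d_n+r_n,\qquad r_n\gtrsim d_q^{\,\ell}D_j,\qquad D_n\gtrsim d_q^{\,\ell-1}D_qD_j .
\]
Moreover $D_i\lesssim D_n/r_n$ whenever $1\le i\le n$.
\end{lemma}

\begin{proof}
The first inequality holds because $F_t^j(k)\equiv x_j \pmod 1$. Apply Lemma~\ref{koebe}(b) to $F_t^{j-1}$ and $B(x_n,r_n)$. It gives $DF_t^{j-1}\ge D_j/4$ between $F_t(k)$ and $x_{q+1}$. This interval has length $\gtrsim d_q^{\,\ell}$, which proves the second inequality. The third follows from $D_n=D_q\,DF(x_q)\,DF_t^{j-1}(x_{q+1})$.

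For $i<n$ the interval $F_t^{-(n-i)}(B(x_n,r_n))$ contains no integer. Its length is $\gtrsim r_nD_i/D_n$ by Lemma~\ref{koebe}(a). This proves the last statement, which is trivial for $i=n$.
\end{proof}

\section{From the dynamical line to the parameter line}\label{param}

\begin{lemma}\label{phasepar}
Let $t\in E$, $n\ge1$ and $\mu>0$. Let $T_0\ni x_n(t)$ be an interval whose $\mu|T_0|$-neighbourhood contains no critical value of $F_t^{n-1}$. Suppose that $F_t^n(y)$ and $F_s^n(y)$ belong to $T_0$. Then $F_s^j(y)\notin\Z$ for $1\le j<n$, and
\[
DF_s^{n-1}(F_s(y))\asymp D_n(t),\qquad |F_s^n(y)-F_t^n(y)|\asymp|s-t|\,\sigma_n(t),
\]
with constants that depend only on $\mu$.
\end{lemma}

\begin{proof}
Let $y_j=F_s^j(y)$ and $z_j=F_t^{n-j}(y_j)$, $0\le j\le n$. Since $y_j-F_t(y_{j-1})=s-t$, the sequence $z_j$ is monotone. It starts at $F_t^n(y)$ and ends at $F_s^n(y)$, so it stays in $T_0$. In particular $z_j\notin F_t^{n-j}(\Z)$ for $1\le j<n$, that is, $y_j\notin\Z$.

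For $0\le i<n$ let $u_i(z)=\log DF_t^i(F_t^{-i}z)$. By Lemma~\ref{koebe}, $|Du_i|\lesssim1/(\mu|T_0|)$ on $T_0$. The chain rule gives $\log DF(y_j)=u_{n-j}(z_j)-u_{n-j-1}(z_j)$ for $1\le j<n$. Summing, and using $u_0=0$,
\[
\log DF_s^{n-1}(y_1)=u_{n-1}(z_1)+\sum_{j=2}^{n-1}\bigl(u_{n-j}(z_j)-u_{n-j}(z_{j-1})\bigr).
\]
By monotonicity $\sum|z_j-z_{j-1}|\le|T_0|$, so the last sum is $O(1/\mu)$. Also $u_{n-1}(z_1)=\log D_n+O(1/\mu)$. This is the first estimate.

The mean value theorem and the bound on $Du_{n-j}$ give
\[
|z_j-z_{j-1}|\asymp|s-t|\,DF_t^{n-j}(x_j).
\]
The second estimate follows by adding over $j$.
\end{proof}

\subsection{Returns with a small derivative}

A close return with Koebe space and a moderate derivative produces a tongue whose size is comparable to its distance from $t$.

\begin{propo}\label{porous}
Let $t\in E$ be a Lebesgue density point of $E$. For all $\mu,K>0$ there is $R_0>0$ with the following property. Let $V\ni0$ be an interval of length $R\le R_0$, and suppose that $x_n\in V+k$ with $k\in\Z$. If the $\mu R$-neighbourhood of $V+k$ contains no critical value of $F_t^{n-1}$, then $D_nR^{\ell-1}\ge K$.
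\end{propo}

\begin{proof}
Suppose that $D_nR^{\ell-1}<K$. Let $T_0$ be the $(\mu R/2)$-neighbourhood of $V+k$. Let $\kappa<\mu/2$ be a small constant, depending only on $F$, $\mu$ and $K$.

By Lemma~\ref{koebe}, $F_t^{-(n-1)}(T_0)$ contains $B(x_1,cR/D_n)$ for some $c=c(\mu)>0$. For $|y|\le\kappa R$ we have $|F_t(y)-x_1|\lesssim\kappa^\ell KR/D_n$. Hence $F_t^n(y)\in T_0$ for these $y$.

Let $\Omega=\{s:|x_n(s)-k|\le\kappa R/2\}$ and take $s\in\Omega$. If $|y|\le\kappa R$ and $F_s^n(y)\in T_0$, then Lemma~\ref{phasepar} gives
\[
DF_s^n(y)\le C(\kappa R)^{\ell-1}D_n\le CK\kappa^{\ell-1}\le\tfrac14 .
\]
Moving $y$ away from $0$, we conclude by continuity that $F_s^n-k$ is a contraction of $[-\kappa R,\kappa R]$ into itself. So $\Omega\cap E=\emptyset$.

On the other hand, apply Lemma~\ref{phasepar} with $y=0$, both to $T_0$ and, for a point $s_0\in\Omega$, to the derivatives along its orbit: the proof of the first estimate applies equally from any time $j\ge1$ on, and gives $DF_s^{n-j}(x_j(s))\asymp DF_t^{n-j}(x_j(t))$. Hence $x_n'(s)\asymp\sigma_n(t)$ as long as $x_n(s)\in T_0$. So $\Omega$ has length $\gtrsim\kappa R/\sigma_n$ and lies within distance $CR/\sigma_n\le CR$ of $t$. As $t$ is a density point of $E$, this cannot happen for arbitrarily small $R$.
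\end{proof}

\subsection{Deep returns}

The \emph{depth} of the time $n$ is $\xi_n=\log^+(r_n/d_n)$.

\begin{propo}\label{deep}
Almost every $t\in E$ has the following properties.
\begin{enumerate}[(a)]
\item For every $\gamma>0$ there are $p$ and $C$ such that, for all $n$,
\[
\sum_{i\le n}(\xi_i-p)^+\le\gamma\max_{i\le n}\log(\sigma_i/d_i)+C .
\]
\item For every $\nu>1$ there is $C$ such that $\xi_n\le\nu\log\bigl(2+|\log(\sigma_n/r_n)|\bigr)+C$ for all $n$.
\end{enumerate}
\end{propo}

\begin{proof}
Call $s$ a \emph{centre} of period $n$ if $n\ge1$ is the least integer with $x_n(s)\in\Z$. For $k\ge1$ let $\mathcal C_k$ be the set of centres $s$ such that $B(s,2^{-k})$ contains no other centre of smaller or equal period. The set $\mathcal C_k$ is $2^{-k}$-separated.

We work in a parameter interval $[i,i+1]$, $i\in\Z$, with its dyadic filtration $(\mathcal F_k)$. Fix an integer $p\ge1$. Let $\chi_k$ be the indicator function of the union of the dyadic intervals of length $2^{-k-p}$ that lie at distance at most $2^{-k-p}$ from $\mathcal C_k$. By separation, $\mathbb E(\chi_k|\mathcal F_k)\le C2^{-p}$. The functions $\chi_k-\mathbb E(\chi_k|\mathcal F_k)$ are bounded, and two of them are orthogonal if their indices differ by at least $p$. By the strong law of large numbers, almost every $t$ satisfies, for all $p$,
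\begin{equation}\label{lln}
\limsup_{N\to\infty}\frac1N\#\{k\le N:\dist(t,\mathcal C_k)\le2^{-k-p}\}\le C2^{-p}.
\end{equation}
By the Borel--Cantelli lemma, almost every $t\in E$ also satisfies, for every $\nu>1$,
\begin{equation}\label{bc}
\inf_k\ 2^kk^\nu\dist(t,\mathcal C_k)>0 .
\end{equation}

Fix such a $t\in E$, and apply Lemma~\ref{phasepar} with $y=0$ and $T_0=B(x_n,r_n/2m)$. The interval $\Omega_n=\{s:x_n(s)\in T_0\}$ contains $B(t,cr_n/\sigma_n)$, and it contains no centre of period less than $n$. If $d_n<r_n/2m$, it contains exactly one centre $s_n$ of period $n$, and $|s_n-t|\asymp d_n/\sigma_n$. Hence there is a constant $C_0>1+\log m$ such that, for $p\ge0$, every integer $k$ with
\begin{equation}\label{range}
\log(\sigma_n/r_n)+C_0\le k\le\log(\sigma_n/d_n)-p-C_0
\end{equation}
satisfies $k\ge1$, $s_n\in\mathcal C_k$ and $|s_n-t|\le2^{-k-p}$.

If $n'>n$ then $s_n\notin\Omega_{n'}$, so $r_{n'}/\sigma_{n'}\lesssim d_n/\sigma_n$. Taking $C_0$ large, the ranges \eqref{range} are therefore disjoint for different $n$. The range for $n$ contains at least $(\xi_n-p-2C_0-1)^+$ integers. Now (a) follows from \eqref{lln}, with $p+2C_0+1$ in place of $p$.

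For (b) we may assume that $\xi_n>2C_0+1$. Take $p=0$ and the least $k$ in \eqref{range}. Then \eqref{bc} gives $d_n/\sigma_n\gtrsim2^{-k}k^{-\nu}\gtrsim k^{-\nu}r_n/\sigma_n$.
\end{proof}

\section{Backward contraction}\label{backward}

In this section and the next we fix a density point $t\in E$ of $E$ which satisfies Proposition~\ref{deep}. Almost every point of $E$ is of this kind. Constants may now depend on $t$.

A \emph{critical pullback} of an open interval $V\ni0$ is an interval $F_t^{-n}(V+k)$, with $n\ge1$ and $k\in\Z$, that contains $0$. We call $n$ its \emph{time}. Let $\varphi(R)$ be the supremum of $|y|$ over all points $y$ of critical pullbacks of $B(0,R)$, with $\varphi(R)=0$ if there are none. Integer translations give the following:
\begin{equation}\label{translate}
\text{if } F_t^n(k'),\,F_t^n(y)\in B(k,R)\text{ with }k,k'\in\Z,\ n\ge1,\quad\text{then } |y-k'|\le\varphi(R).
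\end{equation}

\begin{lemma}\label{improve}
For all $\mu,K>0$ the following holds for every sufficiently short open interval $V\ni0$. Let $V'$ be the $\mu|V|$-neighbourhood of $V$. If all critical pullbacks of $V'$ are contained in $V$, then all critical pullbacks of $V$ have length at most $|V|/K$.
\end{lemma}

\begin{proof}
Otherwise, let $W=F_t^{-n}(V+k)$ be a critical pullback with $|W|>|V|/K$ and with minimal time. Suppose that $V'+k$ contains a critical value $F_t^j(k')$ with $1\le j<n$. Then $F_t^{-j}(V'+k)\subset V+k'$ by hypothesis, so $F_t^{n-j}(W)\subset V+k'$. Thus $W$ lies in a critical pullback of $V$ of time $n-j$, contrary to minimality.

Hence $V'+k$ contains no critical value of $F_t^{n-1}$. By Proposition~\ref{porous}, $D_n|V|^{\ell-1}\ge K'$, where $K'$ is as large as we wish when $V$ is short. By Lemma~\ref{koebe},
\[
|W|^\ell\lesssim|F_t(W)|\lesssim|V|/D_n\le|V|^\ell/K',
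\]
with constants depending on $\mu$. This is a contradiction.
\end{proof}

\begin{propo}\label{bcprop}
$\varphi(R)/R\to0$ as $R\to0$.
\end{propo}

\begin{proof}
If the critical point is not recurrent, then $\varphi(R)=0$ for small $R$. Otherwise take $I$, $W$ and $\mu$ from Theorem~\ref{realbounds}. Since $I$ is nice, any pullback of $I$ that meets $I$ is contained in $I$. Applying this at the first return time of $0$, we see that all critical pullbacks of $I$ lie in $W$.

Let $R=\mu|W|/2$ and let $V$ be the $R$-neighbourhood of $W$. Then $V$ contains $B(0,R)$, its $R$-neighbourhood lies in $I$, and $|V|\asymp R$. By Lemma~\ref{improve}, $\varphi(R)\le R/2$ if $I$ is short enough. So this inequality holds for some arbitrarily small $R$.

Whenever $\varphi(R)\le R/2$, Lemma~\ref{improve} applies to $V=B(0,R/2)$ and $V'=B(0,R)$. It gives $\varphi(R/2)\le R/K$, where $K\ge4$ if $R$ is small and $K\to\infty$ as $R\to0$. By induction $\varphi(2^{-i}R)=o(2^{-i})$. Since $\varphi$ is nondecreasing, the result follows.
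\end{proof}

\begin{lemma}\label{landing}
For every $K$ there is $R_0>0$ with the following property. Let $R\le R_0$, $n\ge1$ and $y_j=F_t^j(y_0)$. If $\|y_0\|\le R$, $\|y_n\|\le R$ and $\|y_j\|\ge R/4$ for $0<j<n$, then
\[
DF_t^{n-1}(y_1)\ge KR^{1-\ell}.
\]
\end{lemma}

\begin{proof}
Let $K'\ge2$ be large and let $R$ be so small that $\varphi(K'R)<R/4$. Let $k_0$ and $k$ be the integers nearest to $y_0$ and $y_n$, and let $T=B(k,K'R)$. By \eqref{translate} and the condition on the intermediate points, $T$ contains no critical value of $F_t^{n-1}$. So $F_t^{-(n-1)}(T)$ contains the ball about $y_1$ of radius $cK'R/DF_t^{n-1}(y_1)$.

By \eqref{translate} again, this ball cannot contain $F_t(B(k_0,R))$. That set lies within distance $CR^\ell$ of $y_1$. Hence $DF_t^{n-1}(y_1)\gtrsim K'R^{1-\ell}$.
\end{proof}

\begin{lemma}\label{lower}
We have $\inf_nD_n>0$ and $n\lesssim(D_n/r_n)^2$.
\end{lemma}

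\begin{proof}
Let $K$ be large, let $R_0$ be given by Lemma~\ref{landing}, and put $g_n=d_n^{\,\ell-1}D_n$. We claim that $g_n\ge K$ whenever $d_n\le R_0$. Let $i<n$ be the last time with $d_i\le d_n$, where $d_0=0$. Apply Lemma~\ref{landing} with $R=d_n$ to the orbit from $x_i$ to $x_n$. It gives $g_n\ge K$ if $i=0$, and $g_n\ge cKg_i\ge g_i$ otherwise. The claim follows by induction.

Now let $n\ge2$, $q=q(n)$ and $j=j(n)$. If $d_q\le R_0$, Lemma~\ref{split} gives $D_n\ge cKD_j\ge D_j$. If $d_q>R_0$, then $r_n\gtrsim1$ by Lemma~\ref{topol}(a), and $D_n\gtrsim r_nD_1=r_n$ by Lemma~\ref{split}. By induction, $D_n$ is bounded below.

For $z\in B(x_n,r_n/2)$ put $y_i=F_t^{-(n-i)}(z)$. By Lemma~\ref{koebe} and the first part,
\[
S(F_t^{-(n-1)})(z)=\sum_{i=1}^{n-1}\frac{|SF(y_i)|}{DF_t^{n-i}(y_i)^2}\gtrsim\sum_{i=1}^{n-1}\frac{D_i^2}{D_n^2}\gtrsim\frac{n-1}{D_n^2}.
\]
The function $\psi=(DF_t^{-(n-1)})^{-1/2}$ is comparable to $\psi(x_n)$ on this interval. So \eqref{ode} gives
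\[
\psi(x_n)\ge\psi(x_n)-\tfrac12\bigl(\psi(x_n-r_n/2)+\psi(x_n+r_n/2)\bigr)\gtrsim\frac{(n-1)r_n^2}{D_n^2}\,\psi(x_n).\qedhere
\]
\end{proof}

\section{Growth of the derivative: proof of Theorem~A}\label{growth}

We first measure the critical orbit by its speed rather than by time, and compare the two only at the end. Let
\[
h_n=\log(1/d_n)\ge1,\qquad H_n=\max_{i\le n}h_i,\qquad \Lambda_n=1+\max_{i\le n}\log\sigma_i .
\]
Since $DF$ is bounded, $\Lambda_n\lesssim n$. We shall prove the opposite inequality.

\begin{lemma}\label{first}
For every $\gamma>0$ there are $p$ and $C_\gamma$ such that, for all $n$,
\begin{equation}\label{firsteq}
H_n\le\gamma\Lambda_n+C_\gamma,\qquad\sum_{i\le n}(\xi_i-p)^+\le\gamma\Lambda_n+C_\gamma .
\end{equation}
Moreover $\log D_n\le\Lambda_n\le4\log D_n+C$, and $\Lambda_n\to\infty$.
\end{lemma}

\begin{proof}
Fix $p$. By Proposition~\ref{bcprop} there is $\delta_p\in(0,1)$ such that $\varphi(2R)\le2^{-p-1}R$ for $R\le\delta_p$. Notice that $d_n+r_n\le2^{1+\xi_n}d_n$.

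Suppose that $d_n+r_n\le\delta_p$. Then $n\ge2$. Both $x_n$ and the critical value nearest to it lie within $d_n+r_n$ of the same integer. By \eqref{translate}, $d_q\le2^{\xi_n-p}d_n$ for $q=q(n)$. So
\[
h_n\le h_q+(\xi_n-p)^+ .
\]
If instead $d_n+r_n>\delta_p$, then $h_n\le(\xi_n-p)^++C_p$. Following the sequence $n,q(n),q(q(n)),\dots$ until the second case occurs, we obtain
\[
H_n\le C_p+\sum_{i\le n}(\xi_i-p)^+ .
\]
By Proposition~\ref{deep}(a), for a suitable $p$ the sum is at most $\gamma'(\Lambda_n+H_n)+C$, where $\gamma'>0$ is arbitrary. This proves \eqref{firsteq}.

Lemmas~\ref{split} and~\ref{lower} give
\begin{equation}\label{radius}
\log(1/r_n)\le\ell H_n+C,
\end{equation}
and $\sigma_i\lesssim nD_i\lesssim(D_n/r_n)^3$ for $i\le n$. Hence $\Lambda_n\le3\log D_n+3\ell H_n+C$. Taking $\gamma=1/(12\ell)$ in \eqref{firsteq} gives $\Lambda_n\le4\log D_n+C$. Finally $\sigma_n\ge D_n$, and $\log n\le2\log(D_n/r_n)+C\lesssim\Lambda_n$.
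\end{proof}

The next lemma shows that a close return which is not deep is preceded by a much closer one.

\begin{lemma}\label{second}
There is $b>0$ such that $\Lambda_{j(n)}\le b\,h_{q(n)}$ for all $n\ge2$. For every $\theta\in(0,1)$ there is $A_\theta$ such that
\[
h_n\ge A_\theta\ \text{ and }\ r_n<d_n^{\,\theta}\quad\Longrightarrow\quad h_{q(n)}\ge2h_n .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{split}, $D_j\lesssim d_q^{-\ell}$. So $\Lambda_j\le4\ell h_q+C\le bh_q$ by Lemma~\ref{first}. If $r_n<d_n^{\,\theta}$, then $n\ge2$ and $d_j\le2d_n^{\,\theta}$. Hence
\[
\theta h_n-1\le h_j\le\gamma\Lambda_j+C_\gamma\le\gamma b\,h_q+C_\gamma .
\]
It suffices to take $\gamma=\theta/(4b)$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Lemma~\ref{topol} it is enough to prove (b) for the parameter $t$ fixed in Section~\ref{backward}.

Let $\gamma=1/(32b)$, let $p$ be given by Lemma~\ref{first}, and let $A=\max(A_{1/2},4p)$. Call $i$ a \emph{source} if $h_i\ge A$ and $r_i\ge d_i^{1/2}$. A source satisfies $\xi_i-p\ge h_i/4$. Therefore
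\begin{equation}\label{sources}
\sum_{\text{sources }i\le N}h_i\le4\gamma\Lambda_N+4C_\gamma .
\end{equation}
By Lemma~\ref{topol}(a) there is $\delta\in(0,1)$ such that $r_n<\delta$ implies $h_{q(n)}\ge A$. Call $n$ \emph{bad} if $r_n<\delta$, and \emph{good} otherwise. We count both kinds of times up to $N$, in terms of
\[
M_N=\max_{n\le N}\,n/\Lambda_n .
\]

Let $n\le N$ be bad. Put $q_0=n$ and $q_{i+1}=q(q_i)$, and stop at the first $s\ge1$ such that $q_s$ is a source. Such an $s$ exists. Indeed $h_{q_1}\ge A$, and by Lemma~\ref{second} the numbers $h_{q_i}$ at least double at each step until a source is reached. By the same lemma,
\[
q_{i-1}-q_i=j(q_{i-1})\le M_N\Lambda_{j(q_{i-1})}\le bM_Nh_{q_i}.
\]
Adding these inequalities, $0<n-q_s\le2bM_Nh_{q_s}$. By \eqref{sources}, the number of bad times up to $N$ is at most
\[
8bM_N(\gamma\Lambda_N+C_\gamma).
\]

Now let $n$ be good and $1\le i<n$. By Lemma~\ref{koebe}, the interval $F_t^{-(n-i)}(B(x_n,\delta/2))$ has length $\gtrsim\delta D_i/D_n$. By Lemma~\ref{topol}(b) there is $N_0$ such that $D_n\ge2D_i$ whenever $n-i\ge N_0$. Since $c\le D_n\le2^{\Lambda_N}$ for $n\le N$, the number of good times up to $N$ is at most $C\Lambda_N$.

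We add the two counts and use $8b\gamma=1/4$ and $\Lambda_N\to\infty$. For all large $N$,
\[
N/\Lambda_N\le C+M_N/2 .
\]
Taking maxima gives $M_N\le C'+M_N/2$, so $M_N$ is bounded. Thus $n\lesssim\Lambda_n\le4\log D_n+C$, which is the Collet--Eckmann condition.

It remains to bound the recurrence. By \eqref{firsteq} and \eqref{radius}, $|\log(\sigma_n/r_n)|\lesssim n$. So Proposition~\ref{deep}(b) gives $\xi_n\le\nu\log n+C$ for every $\nu>1$. Fix $\theta\in(0,1)$ and suppose that $h_n\ge A_\theta$. Iterating Lemma~\ref{second}, we find $i\le n$ with $h_i\ge h_n$ and $r_i\ge d_i^{\,\theta}$. Then
\[
(1-\theta)h_n\le(1-\theta)h_i\le\xi_i\le\nu\log n+C .
\]
Letting $\theta\to0$ and $\nu\to1$ gives $\limsup h_n/\log n\le1$.
\end{proof}

\section{Leaving the critical line: proofs of Theorems~B and~C}\label{leaving}

Let $\ell=3$ and let $F^{[\varepsilon]}$ be an unfolding. The map $G=G_t=F^{[\varepsilon]}+t$ satisfies
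\begin{equation}\label{unfold}
|G-F_t|+|DG-DF|\lesssim\varepsilon,\qquad DG(x)\asymp\varepsilon+\|x\|^2,\qquad\frac{|D^2G(x)|}{DG(x)}\lesssim\frac1{\|x\|}.
\end{equation}
We put $\rho=\varepsilon^{1/3}$, $\eta=1/100$ and $\kappa=1/20$.

\subsection{The exceptional parameters}

Let $Y_\varepsilon$ be the set of $t\in[0,1]$ for which there is $1\le n\le\varepsilon^{-\kappa}$ such that the orbit $w_j=G_t^j(0)$ satisfies
\begin{equation}\label{except}
\|w_n\|\le2\rho,\qquad\|w_j\|\ge\varepsilon^\kappa\ \text{ and }\ DG_t^{n-j}(w_j)\ge\varepsilon^\kappa\quad(1\le j<n).
\end{equation}

\begin{lemma}\label{small}
$\Leb(Y_\varepsilon)\lesssim\varepsilon^{1/3-4\kappa}$, which tends to $0$ with $\varepsilon$.
\end{lemma}

\begin{proof}
Fix $n$ and a parameter $t$ satisfying \eqref{except}. We have $w_j'(t)=\sum_{i=1}^jDG_t^{j-i}(w_i)\ge1$, and so $w_n'(t)\ge\varepsilon^\kappa w_j'(t)$ for $j\le n$. Let $I_t=B(t,c\varepsilon^{3\kappa}/w_n'(t))$, where $c$ is a small constant.

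We claim that on $I_t$ all the products $DG_s^{j-i}(w_i(s))$, $1\le i\le j\le n$, stay within a factor $2$ of their values at $t$. As long as this holds, $|w_j(s)-w_j(t)|\le2c\varepsilon^{2\kappa}$. By \eqref{unfold} the logarithms of the products then change by $O(cn\varepsilon^\kappa)=O(c)$. The claim follows by continuity.

Hence $w_n'(s)\asymp w_n'(t)$ on $I_t$. The set where $\|w_n(s)\|\le2\rho$ therefore occupies a proportion $O(\rho\varepsilon^{-3\kappa})$ of $I_t$. The parameters satisfying \eqref{except} for this $n$ form a compact set, which can be covered with multiplicity at most two by intervals $I_t$. So its measure is $O(\rho\varepsilon^{-3\kappa})$. We conclude by adding over $n$.
\end{proof}

\subsection{Expansion near a stochastic parameter}

Fix $t$ as in Sections~\ref{backward} and~\ref{growth}. Then $D_n$ grows exponentially and $d_n\gtrsim n^{-2}$.

\begin{lemma}\label{binding}
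There is $c_0\in(0,1)$ with the following property. For every small $\delta>0$ there are $\lambda>1$ and $C_\delta$ such that, for all small $\varepsilon$, the orbits $y_j=G^j(y_0)$ satisfy:
\begin{enumerate}[(a)]
\item If $\|y_0\|\le\delta$ and $d=\max(\|y_0\|,\rho)$, there is $1\le p\lesssim\log(1/d)$ such that
\[
DG^{p-1}(y_1)\ge c_0d^{-3+2\eta},\qquad \|y_j\|\ge d^\eta\ \text{ and }\ DG^{p-j}(y_j)\ge c_0\quad(1\le j\le p).
\]
\item If $\|y_j\|>\delta$ for $0\le j<k$, then $DG^k(y_0)\ge\lambda^k/C_\delta$. If in addition $\|y_k\|\le\delta$, then $DG^k(y_0)\ge c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Translate so that $|y_0|\le\delta$, and let $p$ be the first time with $D_p\ge d^{-3+2\eta}$. Then $p\lesssim\log(1/d)$. For $j\le p$ we have $D_j\le D_p\lesssim d^{-3+2\eta}$ and $d_j\gtrsim p^{-2}$; in particular $d_j\ge2d^\eta$ if $\delta$ is small. As $\varepsilon\le d^3$, the errors $e_j=|y_j-x_j|$ satisfy $e_1\lesssim d^3$ and, while $e_j\le d_j/2$,
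\[
e_{j+1}\le DF(x_j)\bigl(1+Ce_j/d_j\bigr)e_j+Cd^3 .
\]
Since $\sum1/D_j<\infty$ and $p^3d^{2\eta}$ is small, induction gives $e_j\lesssim d^3D_j\lesssim d^{2\eta}$ for $j\le p$. It follows from \eqref{unfold} that $DG^{j-1}(y_1)\asymp D_j$ for $j\le p$. This proves (a).

(b) We first consider orbits of $F_t$. By Lemma~\ref{topol}(a) there is $\delta'>0$ such that all preimages of intervals of length $2\delta'$ are shorter than $\delta/2$. Suppose that an orbit of $F_t$ stays at distance at least $\delta/2$ from $\Z$ for $N$ steps. Then the $\delta'$-ball about its endpoint contains no critical value of $F_t^N$. By Lemmas~\ref{koebe} and~\ref{topol}(b), the derivative along the orbit is at least $3$ for a suitable $N=N(\delta)$. For small $\varepsilon$ we get $DG^N\ge2$ along orbits of $G$ that stay at distance more than $\delta$ from $\Z$. This proves the first estimate, both for $G$ and for $F_t$.

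Next we claim that, for orbits $z_j=F_t^j(z_0)$ outside $\Z$,
\begin{equation}\label{land2}
\|z_k\|\le4\min_{0\le j<k}\|z_j\|\quad\Longrightarrow\quad DF_t^k(z_0)\ge c_1,
\end{equation}
where $c_1>0$ is fixed. Let $j$ realize the minimum and let $R=4\|z_j\|$. Fix $K$ large and let $R_0$ be given by Lemma~\ref{landing}. If $R>R_0$, then \eqref{land2} follows from the first estimate at the fixed scale $R_0/4$. If $R\le R_0$, that lemma gives $DF_t^{k-j}(z_j)\ge cK\ge1$. The orbit $z_0,\dots,z_j$ again satisfies the hypothesis of \eqref{land2}, so the claim follows by induction.

The first estimate of (b) implies the second when $k\ge k_0(\delta)$. For $k<k_0(\delta)$ and small $\varepsilon$, the orbit of $y_0$ under $F_t$ satisfies the hypothesis of \eqref{land2}, and $DG^k(y_0)\ge\frac12DF_t^k(y_0)\ge c_1/2$.
\end{proof}

\begin{propo}\label{expand}
If $t\in[0,1]$ is as above and $\varepsilon$ is small, depending on $t$, then either all cycles of $G$ are repelling or $t\in Y_\varepsilon$.
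\end{propo}

\begin{proof}
Fix a small $\delta$ and consider a non-repelling cycle. By Lemma~\ref{binding}(b) it contains a point $y_0$ with $\|y_0\|\le\delta$. The \emph{passage} starting at such a point is the orbit $y_0,\dots,y_k$, where $p$ and $d$ are as in Lemma~\ref{binding}(a) and $k\ge p$ is the first time with $\|y_k\|\le\delta$. By that lemma,
\begin{equation}\label{passage}
DG^{k-1}(y_1)\ge c_0^2d^{-3+2\eta},\qquad k\le C'_\delta\log DG^{k-1}(y_1),
\end{equation}
and $DG^{k-j}(y_j)\ge c_0^2$ for $1\le j\le k$. If $\|y_0\|>\rho$, then also
\begin{equation}\label{gain}
DG^k(y_0)\ge d^{-1/2}\ge2,\qquad k\le C''_\delta\log DG^k(y_0).
\end{equation}

The forward orbit is a concatenation of passages. By \eqref{gain}, the cycle must visit the set $\{\|y\|\le\rho\}$. Such a visit can only be an endpoint of a passage, because $d^\eta>\rho$. So there are two consecutive visits $y_0$ and $y_n$ with $DG^n(y_0)\le1$. The orbit between them consists of a first passage with $d=\rho$, followed by passages satisfying \eqref{gain}. Let $P\ge1$ be the product of the derivatives of the latter. By \eqref{unfold} and \eqref{passage},
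\[
1\gtrsim(\varepsilon+\|y_0\|^2)\,DG^{n-1}(y_1),\qquad DG^{n-1}(y_1)\gtrsim\varepsilon^{-1+2\eta/3}P .
\]
Therefore
\[
DG^{n-1}(y_1)\lesssim\varepsilon^{-1},\qquad\|y_0\|^2\lesssim\varepsilon^{1-2\eta/3},\qquad P\lesssim\varepsilon^{-2\eta/3}.
\]
By \eqref{passage} and \eqref{gain}, $n\lesssim\log(1/\varepsilon)$, and every later passage has $d\gtrsim\varepsilon^{4\eta/3}$. Hence, for $1\le j<n$,
\begin{equation}\label{middle}
\|y_j\|\gtrsim\varepsilon^{4\eta/3},\qquad DG^{n-j}(y_j)\ge c_0^2,\qquad DG^{j-1}(y_1)\lesssim\varepsilon^{-1}.
\end{equation}

Translate so that $|y_0|\le\rho$, and compare $y_j$ with $w_j=G^j(0)$. We have
\[
|y_1-w_1|\lesssim|y_0|(\varepsilon+|y_0|^2)\lesssim\varepsilon^{3/2-\eta}.
\]
The quantity $n\varepsilon^{1/2-\eta}/\varepsilon^{4\eta/3}$ tends to $0$. So \eqref{unfold}, \eqref{middle} and induction show that $|y_j-w_j|\lesssim\varepsilon^{1/2-\eta}$ for $j\le n$, and that the derivatives along the two orbits agree from time $1$ on up to a factor $2$. Since $1/2-\eta>1/3$ and $4\eta/3<\kappa$, the orbit $w_j$ satisfies \eqref{except} for small $\varepsilon$.
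\end{proof}

\begin{proof}[Proof of Theorem~B]
If $f_t$ is regular, its attracting cycle persists, so $t\notin X_\varepsilon$ for small $\varepsilon$. By Theorem~A and dominated convergence, $\Leb(X_\varepsilon\setminus X_0)\to0$.

By Ma\~n\'e's theorem \cite{Ma}, a $C^2$ covering of degree at least two, without critical points and with all cycles repelling, is uniformly expanding. So Proposition~\ref{expand} shows that almost every $t\in X_0$ belongs to $X_\varepsilon\cup Y_\varepsilon$ for all small $\varepsilon$. By dominated convergence and Lemma~\ref{small}, $\Leb(X_0\setminus X_\varepsilon)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
For $a=re^{2\pi i\alpha}$, a rotation conjugates $B_a$ to $e^{6\pi i\alpha}B_r$. On the circle this map lifts to $F^{[\varepsilon]}+3\alpha$, where $\varepsilon=r-2$ and
\[
DF^{[\varepsilon]}(x)=3+\frac{1-r^2}{1+r^2-2r\cos(2\pi x)}\ \ge\ \frac{2\varepsilon}{1+\varepsilon}
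\]
(see \cite[Section~2.1]{CFG}). For $\varepsilon=0$ the only critical points are the integers, which are cubic, and
\[
(DF)^{-1/2}=\Bigl(\frac13+\frac1{24\sin^2(\pi x)}\Bigr)^{1/2}.
\]
This function has positive second derivative on $(0,1)$, so $SF<0$.

After translating $x$ by $1/2$, the double standard maps are $F^{[\varepsilon]}+\alpha+1/2$, where $\varepsilon=1-\beta$ and $F^{[\varepsilon]}(x)=2x-\frac{1-\varepsilon}{\pi}\sin(2\pi x)$. Here $DF^{[\varepsilon]}\ge2\varepsilon$ and $(DF)^{-1/2}=1/(2\sin\pi x)$ on $(0,1)$, so again $SF<0$.

Thus Theorems~A and~B apply to both families, and (a) follows. For $\varepsilon>0$, a map which is not uniformly expanding has a non-repelling cycle. Cycles of multiplier $1$ occur only for a set of $t$ of measure zero, as in Lemma~\ref{topol}. So the tongues are the complement of the expanding parameters up to measure zero, and (b) follows from Theorem~B.
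\end{proof}

\subsection{Open questions}

Theorem~A does not estimate the measure of the stochastic set. It is positive for the double standard family by \cite{BMR}, and we have not extended that statement to other coverings.

Our argument is limited to one critical point. With several, an orbit can pass from one critical point to another with a small derivative without creating a tongue, so Proposition~\ref{porous} has no direct analogue. In the annulus $1<|a|<2$, which contains the extended tongues of \cite{CFG}, the circle maps are no longer monotone and Lemma~\ref{phasepar} is not available either. We expect the dichotomy to hold in both situations.

\end{document}
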